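\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{{\bf k}}
\newcommand{\pp}{{\bf p}}
\newcommand{\PP}{{\bf P}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Stoner instability without pairing in quenched Fermi mixtures
near Feshbach resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically whether pairing or Stoner ferromagnetism sets
in first when a two-component Fermi gas is quenched to the repulsive
side of a Feshbach resonance. Within the in-medium T-matrix theory of
this competition, we find the pairing threshold for arbitrary masses,
populations and temperature. For equal populations and mass ratios up
to 20, no zero-range resonance, whatever its closed channels, gives a
Stoner instability without pairing. With a suitable majority of heavy
atoms the order is reversed for every mass ratio of at least 3: domains
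grow in an interval of scattering lengths where no pairing mode is
unstable.
\end{abstract}

\maketitle

Feshbach resonances supply the strong repulsion that Stoner
ferromagnetism requires~\cite{Stoner,Jo}, but only together with a
shallow molecular state. Pekker {\it et al.}~\cite{Pekker} compared the
two resulting instabilities of a quenched Fermi sea, using the
Pauli-blocked T-matrix, or Cooperon, as the interaction in both
channels. For equal masses, equal populations and a broad resonance,
they found numerically that pairing sets in first and grows faster.
Experiments then observed rapid pair formation~\cite{Sanner}, and later
short-range anticorrelations growing at a comparable rate~\cite{Amico}.

Several ways around pairing have been examined. Sodemann, Pesin and
MacDonald~\cite{Sodemann} extended the Cooperon theory to unequal
populations, and found numerically that pairing still comes first. An
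effective range was included in Refs.~\cite{PekkerDemler,KC13,He}.
Unequal masses are known to favor phase separation, the analog of
ferromagnetism in a mixture~\cite{KC11,CuiHo,Fratini}, and have been
proposed as a protection against molecule
formation~\cite{CuiHo,Zaccanti}. That proposal rests on thermodynamics
and on three-body rates, while polaron lifetimes give a mixed
verdict~\cite{Massignan}. To our knowledge, the Stoner and collective
pairing thresholds have not been compared for unequal masses, or for a
general resonance.

In this Letter we make both comparisons in the theory of
Refs.~\cite{Pekker,Sodemann}, with no further approximation. Let $r\geq1$
be the mass ratio, $a$ the scattering length and $\delta(k)$ the phase
shift. We show the following.
(1)~Coming from weak repulsion, pairing sets in at zero pair momentum,
at a value $a_P$ that is independent of the masses. It is given by
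Eq.~(\ref{aP}) for all populations and temperatures.
(2)~For equal populations at $T=0$, every zero-range resonance that is
stable against pairing obeys $-k\cot\delta(k)>1.065\,k_F$ for all
$k<k_F$. As a consequence there is a single critical ratio,
$20<r_c<30$. Below it no such resonance has a Stoner instability, and
above it the broad resonance does.
(3)~If the light Fermi momentum is a quarter of the heavy one, the
Stoner instability at a broad resonance precedes pairing for every
$r\geq3$. This includes the Dy--K, K--Li and Cr--Li mixtures.

The reasons are simple. A pair at rest knows only the reduced mass,
which drops out of the threshold. The Stoner criterion involves the two
densities of states, and gains a factor $(r+1)/2\sqrt r$. For equal
populations this gain is at first lost to Kanamori
screening~\cite{Kanamori}, which grows as $\ln r$. A small light Fermi
sea screens weakly, so that the gain survives.

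{\it Formalism --\/} We consider species $\sigma=1,2$ with masses $m_1$
and $m_2=rm_1$, reduced mass $m_r$, and $\hbar=1$. We write
$\alpha_\sigma=m_\sigma/(m_1+m_2)$ and $\beta=\alpha_2-\alpha_1$. Before
the quench the gas is ideal, with Fermi functions $n_\sigma$ at a common
temperature $T$ and chemical potentials $\mu_\sigma$. At $T=0$ the Fermi
momenta are $k_1$ and $k_2$. Following Ref.~\cite{Pekker}, we evaluate
the susceptibilities with the final interaction and the initial
occupations. An instability is a pole in the upper half of the frequency
plane.

For a pair with energy $E$ and momentum $P$, put
$z=2m_rE-\alpha_1\alpha_2P^2$. The vacuum T-matrix is
$\tau=(2\pi/m_r)/[h(z)-\sqrt{-z}]$, where $h(k^2)=-k\cot\delta(k)$. We
allow any zero-range resonance,
\begin{equation}
h(z)=h_0+Rz+\sum_j\frac{\gamma_j}{z_j-z},\qquad R\geq0,\ \gamma_j>0,
\label{h}
\end{equation}
with real $h_0$ and finitely many real $z_j$~\cite{CDD}. This form covers
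a background contact interaction together with any number of
closed-channel levels. Indeed, the inverse of the bare vertex
$U_0+\sum_j g_j^2/(E-E_j)$ is a rational function whose imaginary part is
nonnegative in the upper half plane. The usual two-channel model has
$h=1/a+Rz$, and a broad resonance has $h=1/a$.

{\it Cooperon --\/} The ladder sum in the Fermi sea is
$C=(2\pi/m_r)/D$, with $D(z,P)=h(z)-G(z,P)$ and
\begin{equation}
G=\sqrt{-z}+\!\int\!\frac{d^3k}{2\pi^2}
\frac{n_1(\alpha_1\PP+\kk)+n_2(\alpha_2\PP-\kk)}{k^2-z}.
\label{G}
\end{equation}
We call the integral the Pauli term. Unstable pairing modes are the
zeros of $D$ with ${\rm Im}\,z>0$.

We need two properties of Eq.~(\ref{G}). First, the overlap of two
radially decreasing functions is largest when they are concentric. Hence
\begin{equation}
G(x,P)<G(x,0)\qquad(x<0,\ P>0).
\label{conc}
\end{equation}
Second, let $w(k)$ be the angular average of the numerator in
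Eq.~(\ref{G}), and put $s=k^2$ and $d\rho(s)=(2/\pi)k^2[1-w(k)]\,dk$. The
factor $1-n_1-n_2$, when nonzero, has the sign of the pair energy
measured from $\mu_1+\mu_2$. Therefore
\begin{equation}
(s-z_F)\,d\rho(s)\geq0,\quad
z_F=2m_r(\mu_1+\mu_2)-\alpha_1\alpha_2P^2 .
\label{sign}
\end{equation}
For $h=1/a+Rz$, subtraction at fixed $P$ gives
\begin{equation}
\frac{D(z)-D(z')}{z-z'}=R+\int\frac{d\rho(s)}{(s-z)(s-z')}.
\label{diff}
\end{equation}

{\it Pairing instability --\/} Take first $h=1/a+Rz$, and define
\begin{equation}
\frac1{a_P}=\min_{\kappa\geq0}\left[R\kappa^2+\kappa+
\frac2\pi\int_0^\infty\!\! dk\,k^2\,
\frac{n_1(k)+n_2(k)}{k^2+\kappa^2}\right].
\label{aP}
\end{equation}
{\it If $1/a\geq1/a_P$, there is no unstable mode at any $P$. If
$\mu_1+\mu_2>0$, there is one at $P=0$ for $1/a$ just below $1/a_P$. If
$\mu_1+\mu_2\leq0$, there is none for any $a$.}

To prove this, suppose $D(\zeta,P)=0$ with ${\rm Im}\,\zeta>0$. Then
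$\bar\zeta$ is also a zero, and Eq.~(\ref{diff}) gives
\begin{equation}
R+\int\frac{d\rho(s)}{|s-\zeta|^2}=0.
\label{zero}
\end{equation}
By Eq.~(\ref{sign}) this requires $z_F>0$, which settles the case
$\mu_1+\mu_2\leq0$. Now use Eq.~(\ref{diff}) with $z=x<0$ and
$z'=\zeta$. Writing $s-\bar\zeta=(s-x)+(x-\bar\zeta)$ and using
Eq.~(\ref{zero}) twice, we find
\begin{align}
\frac{D(x,P)}{|x-\zeta|^2}&=\int\frac{d\rho(s)}{(s-x)|s-\zeta|^2}\\
&=\int\!\frac{d\rho(s)}{|s-\zeta|^2}
\left[\frac1{s-x}-\frac1{z_F-x}\right]-\frac R{z_F-x}.\nonumber
\end{align}
The last line is negative by Eq.~(\ref{sign}). With Eq.~(\ref{conc}),
$D(x,0)<0$ for all $x<0$. The bracket in Eq.~(\ref{aP}) equals
$1/a-D(-\kappa^2,0)$. For $\mu_1+\mu_2>0$ its slope at $\kappa=0$ is
$1-n_1(0)-n_2(0)<0$, so its minimum lies at some $\kappa_0>0$. An
instability thus requires $1/a<1/a_P$.

Conversely, at $a=a_P$ the function $D(z,0)$ vanishes at
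$z=-\kappa_0^2$. When $1/a$ is lowered slightly, a zero stays nearby by
Rouch\'e's theorem. It cannot be real, because now $D<0$ on the negative
axis. This completes the proof.

From here on $T=0$, and $a_P$ refers to $R=0$ unless stated otherwise.
For $k_1=k_2=k_F$, and $\kappa$ in units of $k_F$, we must minimize the
convex function $2-\pi\kappa/2+2\kappa\arctan\kappa$. With
$\psi=\pi/2-2\arctan\kappa$ the minimum is at $\psi=\cos\psi$, so that
\begin{equation}
\frac1{k_Fa_P}=\frac2\pi(1+\eta)=1.06545,\quad \eta=\sin\psi=0.67361.
\label{bal}
\end{equation}
For $k_1\to0$ we get $k_2a_P=\pi/2$. Both values agree with the
numerical thresholds of Ref.~\cite{Sodemann}.

One might hope that extra closed channels could strengthen the repulsion
while keeping the gas stable. They cannot. {\it Let $k_1=k_2=k_F$, let
$r$ be arbitrary, and let $h$ have the form~(\ref{h}). If no pairing mode
is unstable at any $P$, then}
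\begin{equation}
h(k^2)\geq1/a_P\qquad(0\leq k<k_F).
\label{ceiling}
\end{equation}
The broad resonance at $a=a_P$ attains this bound. We prove it by
counting the negative zeros of $D$ in two ways, with $k_F=1$. The first
count is a Nyquist argument, as in plasma stability
theory~\cite{Penrose}.

Since $D(z,0)$ has no zero in the upper half plane, its phase $\vartheta$
is single valued there. At large $|z|$ we have $D\simeq Rz-\sqrt{-z}$, so
we may take $\vartheta=\pi$ on the far negative axis and
$0<\vartheta<\pi$ on the far positive axis. We follow $\vartheta$ from
right to left just above the real axis.

For $z>1$, ${\rm Im}\,D>0$ and $\vartheta$ stays in $(0,\pi)$. As
$z\to1^-$, ${\rm Re}\,D\to+\infty$ because of the Cooper logarithm, so
$\vartheta\to0$. For $0<z<1$, ${\rm Im}\,D=-\sqrt z$. The phase is then
confined to $(-\pi,0)$, except that each pole of $h$ lowers this interval
by $2\pi$. If $h$ has $J_+$ poles in $[0,1)$, we arrive at
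$\vartheta(0^-)=-2\pi J_+-\pi\chi$. Here $\chi=1$ if $D<0$ just to the
left of the origin, and $\chi=0$ otherwise. On the negative axis $D$ is
real. Each of its $Z$ zeros there, counted with multiplicity, adds $\pi$,
and each of its $J_-$ poles subtracts $\pi$. Thus
\begin{equation}
Z=J_-+2J_++\chi+1.
\label{count1}
\end{equation}

Let $x_1$ be the largest negative zero, and $J'$ the number of poles to
its left. By Eq.~(\ref{conc}), $D(x_1,P)>0$ for all $P>0$. The number of
zeros in $(-\infty,x_1)$ is then the same for all $P>0$. They cannot
cross $x_1$, and by assumption they cannot leave or join the real axis.
Nor can they approach a pole or $-\infty$, since the Pauli term lies
between $0$ and $4/\pi$. As $P\to\infty$, $D\to h-\sqrt{-z}$, which
increases between its poles. The number is therefore $J'+1$.

It remains to follow the zero at $x_1$, of multiplicity $n$, to small
$P$. Nearby, $D\simeq c_0(z-x_1)^n+c_1P^2$. Here $c_1>0$, because
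$\nabla^2(k^2-x_1)^{-1}$ has a negative integral over the Fermi ball. The
$n$ zeros leave $x_1$ in distinct directions, so at most one moves to the
right along the real axis. Hence $Z\leq J'+2$, and Eq.~(\ref{count1})
gives
\begin{equation}
(J_--J')+2J_++\chi\leq1 .
\label{count2}
\end{equation}
This forces $J_+=0$. It also excludes poles in $(x_1,0)$: to the right of
the last one, $D$ would be negative all the way to the origin, giving
$\chi=1$ as well as $J_--J'\geq1$. So $h$ has no pole in $[x_1,1)$ and is
nondecreasing there. Therefore
$h(k^2)\geq h(x_1)=G(x_1,0)\geq1/a_P$, which is Eq.~(\ref{ceiling}).

{\it Stoner instability --\/} At small wavevector $q$ and fixed
$\omega/q$, the vertex equation of Refs.~\cite{Pekker,Sodemann} becomes a
Landau equation for the deformations $\nu=(\nu_1,\nu_2)$ of the two Fermi
surfaces,
\begin{equation}
(\omega/q)\,\nu=VL\nu,\qquad L=1+F.
\label{Landau}
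\end{equation}
Here $V$ multiplies by $v_\sigma\cos\theta$, with
$v_\sigma=k_\sigma/m_\sigma$. The operator $F$ connects opposite species
by an angular average with kernel $\sqrt{N_1N_2}\,C(z_F,P)$. The
densities of states are $N_\sigma=m_\sigma k_\sigma/2\pi^2$, and
$\PP=\pp_1+\pp_2$ with $|\pp_\sigma|=k_\sigma$. The eigenvalues of $F$
are $\pm S_\ell$, where $S_\ell$ are the Legendre moments of the kernel.
The Stoner parameter is
\begin{equation}
S\equiv S_0=\sqrt{\frac{k_1k_2}{\alpha_1\alpha_2}}
\left\langle\frac1{\pi D(z_F,P)}\right\rangle ,
\label{S}
\end{equation}
where $P^2$ is uniformly distributed in the average.

For $h=1/a+Rz$ and $1/a\geq1/a_P(R)$, the kernel is positive and bounded.
To see this, use Eq.~(\ref{diff}) with $z=z_F$ and $z'=-\kappa_0^2$. We
have $D(z',P)\geq0$ by Eq.~(\ref{conc}). The integrand is nonnegative by
Eq.~(\ref{sign}), and large $s$ gives a positive contribution uniformly
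in $P$. By Eq.~(\ref{ceiling}), the kernel is also positive and bounded
for every stable resonance at equal populations. In all these cases
$|S_\ell|<S$ for $\ell\geq1$. The first channel to become unstable is
therefore $\ell=0$, with the two densities out of phase.

The criterion $S>1$~\cite{Sodemann} needs no truncation of the harmonics.
If $S<1$, then $L>0$, and
$(\omega/q)(\nu,L\nu)=(L\nu,VL\nu)$ shows that $\omega$ is real. If
$S>1$, we use a standard factorization~\cite{Grillakis}. We leave aside
the isolated couplings at which some $|S_\ell|=1$. Take the largest
$\ell$ with $|S_\ell|>1$, and restrict to azimuthal number $\ell$. Split
$L$ into parts $L_e$ and $L_o$, acting on functions even and odd in
$\cos\theta$. Then $L_o>0$, while $L_e$ has a negative eigenvalue. The
self-adjoint operator $L_o^{1/2}VL_eVL_o^{1/2}$ is nonnegative up to a
compact term. Its quadratic form takes negative values, since $V$ has
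dense range. It therefore has an eigenvector $u$ with eigenvalue
$-c^2<0$. The functions $\nu_o=L_o^{-1/2}u$ and $\nu_e=VL_o\nu_o/(ic)$
solve Eq.~(\ref{Landau}) with $\omega=icq$, which is a growing mode.

We next evaluate the kernel. Take $k_1\leq k_2$, and put
\begin{equation}
A=\alpha_2k_1,\ \ B=\alpha_1k_2,\ \ d=k_2-k_1,\ \ K=k_1+k_2 .
\end{equation}
The relative momentum $\kk=\alpha_2\pp_1-\alpha_1\pp_2$ has $k^2=z_F$,
and its component along $\PP$ is $k_\parallel=(\beta P^2-dK)/2P$. At
$z=z_F$ the function $G$ is real, because $1-w$ changes sign there. With
$b=\alpha_\sigma P$, each sea contributes to $\pi G$ the known
integral~\cite{He}
\begin{align}
k_\sigma&+\frac{k_\sigma^2-b^2-k^2}{4b}
\ln\left|\frac{(k_\sigma+b)^2-k^2}{(k_\sigma-b)^2-k^2}\right|\nonumber\\
&-\frac k2\ln\left|\frac{(k_\sigma+k)^2-b^2}{(k_\sigma-k)^2-b^2}\right| .
\end{align}
The prefactor of the first logarithm is $k_\parallel/2$ for $\sigma=1$
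and $-k_\parallel/2$ for $\sigma=2$. By the law of cosines, the two
logarithms are $2\ln\cot(\varphi_\sigma/2)$ and
$2\ln\cot(\varphi'_\sigma/2)$. Here $\varphi_\sigma$ are the base angles
of the triangle with sides $k_1,k_2$ and base $P$, and $\varphi'_\sigma$
are those of the triangle with sides $A,B$ and base $k$. The half-angle
formulas then give
\begin{equation}
\pi G(z_F,P)=K-k\ln\frac{A+B+k}{A+B-k}-k_\parallel\ln\frac{P+d}{P-d}.
\label{GF}
\end{equation}

In the average, $k^2$ is uniform between $(A-B)^2$ and $(A+B)^2$, and
$P^2$ between $d^2$ and $K^2$. Elementary integration yields
$\langle\pi G\rangle=K-W(A,B)-X$, where
\begin{align}
W={}&\frac23(A+B)+\frac{A^2+3B^2}{3B}\ln\frac{A+B}A\nonumber\\
&+\frac{B^2+3A^2}{3A}\ln\frac{A+B}B,\label{W}\\
X={}&\frac{\beta d}3+\frac\beta{12k_1k_2}
\Big[(K^3+d^3)\ln\frac{k_2}d-(K^3-d^3)\ln\frac{k_1}d\Big]\nonumber\\
&-\frac{dK}{2k_1k_2}\Big[k_2\ln\frac{k_2}d-k_1\ln\frac{k_1}d\Big],
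\label{X}
\end{align}
and $X=0$ for $d=0$. For a broad resonance with $0<a\leq a_P$, $S$
increases with $a$, and $\langle1/D\rangle\geq1/\langle D\rangle$. {\it
Hence $S>1$, while every pairing mode is stable, throughout the interval}
\begin{equation}
\frac\pi Y<a\leq a_P,\qquad
Y=\sqrt{\frac{k_1k_2}{\alpha_1\alpha_2}}+K-W-X .
\label{window}
\end{equation}
All decimal numbers below are values of these elementary expressions.

{\it Equal populations --\/} By Eq.~(\ref{ceiling}), the largest $S$
compatible with stability against pairing is that of the broad resonance
at $a=a_P$. Call it $S_*(r)$. For $k_F=1$, Eqs.~(\ref{bal})
and~(\ref{GF}) give $\pi D=2(\eta+g)$ with $g=k\artanh k$. We regard $g$
as a function of $\lambda=-\ln(1-k^2)$. Since
$1-k^2=\alpha_1\alpha_2P^2$, setting $P^2=4e^{-y}$ gives
\begin{equation}
S_*=e^{\lambda_0/2}\!\int_0^\infty\!\!
\frac{e^{-y}\,dy}{\eta+g(\lambda_0+y)},
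\qquad e^{\lambda_0/2}=\frac{r+1}{2\sqrt r}.
\label{Sstar}
\end{equation}
The derivative
$dg/d\lambda=1-\sum_{n\geq1}k^{2n}/(4n^2-1)$ decreases from $1$ to
$1/2$. Thus $\eta+g$ is concave, $1/(\eta+g)$ is log-convex, and $S_*$ is
a convex function of $\lambda_0$. Three estimates now suffice.

For $r=1$, the inequality $g\geq k^2$ gives
\begin{equation}
S_*(1)\leq\ln(1+1/\eta)<0.92 .
\end{equation}
For $r=20$, we use $dg/d\lambda\geq1/2$ to get $\eta+g\geq(x+y)/2$, with
$x=2\eta+\beta\ln r=4.0576$. The function $1/(x+y)$ is bounded above by
$[1+y(y-2)^2/x(x+2)^2]/(x+y)$, which is a quadratic in $y$. The average
of a quadratic with weight $e^{-y}$ is the mean of its values at $0$ and
$2$. Hence
\begin{equation}
S_*(20)\leq\frac{21}{2\sqrt{20}}\left(\frac1x+\frac1{x+2}\right)<0.97 .
\end{equation}
For $r=30$, Eq.~(\ref{W}) gives $W=4.3095$ and $Y=3.3503$. This exceeds
$\pi/a_P=3.3472$, so $S_*(30)>1$.

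By convexity, $S_*$ crosses $1$ exactly once, at a ratio $20<r_c<30$.
This proves result~(2). As a check, the same upper and lower bounds place
the Stoner threshold of the equal-mass broad resonance in
$0.76<1/k_Fa<1.01$. The numerical value is $0.94$~\cite{Pekker}.

{\it Heavy majority --\/} Now take $k_2=1$ and $k_1=1/4$. The trial value
$\kappa=1/5$ in Eq.~(\ref{aP}) gives, for every mass ratio,
\begin{equation}
\frac\pi{a_P}\leq\frac52-\frac25\arctan\frac{21}{25}<2.2206 .
\label{aPq}
\end{equation}
Equation~(\ref{X}) becomes $X=1.03850\,\beta-1.05438$, so that
\begin{equation}
Y=\frac{r+1}{2\sqrt r}+2.30438-1.03850\,\beta
-W\!\left(\frac{\alpha_2}4,\alpha_1\right).
\label{Yq}
\end{equation}
At $r=3$ we have $W=0.71032$ and $Y=2.2295$. The
interval~(\ref{window}) is therefore not empty.

It remains to show that $Y$ increases with $r$ for $r\geq3$. Put
$p=A/B=r/4$. From Eq.~(\ref{W}), $\partial_BW=f(p)$ and
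$\partial_AW=f(1/p)$, where
\begin{align}
f(p)={}&\frac43-\frac{2p}3+\Big(1-\frac{p^2}3\Big)\ln\Big(1+\frac1p\Big)
\nonumber\\&+\frac2{3p}\ln(1+p).
\end{align}
The bounds $y/(1+y)\leq\ln(1+y)\leq y$ give
$f(p)\geq4/3-p+5/[3(1+p)]$ and $f(1/p)\leq2+p$. Also,
$(r-1)(r+1)^2/r^{5/2}$ increases with $r$ and exceeds $2$ at $r=3$.
Therefore
\begin{align}
-\frac{dY}{d\alpha_1}&=\frac{(r-1)(r+1)^2}{4r^{3/2}}+f(p)
-\frac{f(1/p)}4-2.0770\nonumber\\
&\geq\frac{3(1+p)}4+\frac5{3(1+p)}+\frac1{12}-2.0770\nonumber\\
&\geq\sqrt5+\frac1{12}-2.0770>0 .
\end{align}
Since $\alpha_1=1/(r+1)$, this proves result~(3).

The growth rate just above the Stoner threshold follows from
Eq.~(\ref{Landau}). To first order in $c$, only the $\ell=0$ average of
$V/(V-ic)$ enters, and it equals $1-\pi c/2v_\sigma$. The mode equation
is then $S^2(1-\pi c/2v_1)(1-\pi c/2v_2)=1$, and
\begin{equation}
\Delta^{\rm FM}_q\simeq\frac4\pi\,(S-1)\,\frac{v_1v_2}{v_1+v_2}\,q .
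\end{equation}
At the same couplings the pairing growth rate is zero for all $P$.

{\it Discussion --\/} The ordering found in Ref.~\cite{Pekker} thus holds
for every zero-range resonance at equal populations and $r\leq20$, but
it is reversed by mass and population imbalance together. The
restriction to zero range matters, since a positive effective range
suppresses pairing~\cite{KC13}. We have compared thresholds, and not
rates deep inside the region where both channels are unstable. There the
Fermi-surface vertex equation is no longer reliable~\cite{Sodemann}.

Our proofs concern the Cooperon theory, which omits self-energies and
induced interactions. They are not proofs about the full many-body
dynamics, and the numbers $3$, $20$ and $30$ can be expected to shift
when these effects are included. At equal masses the margin is small. A
ladder resummation of the energy puts the magnetic transition at
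$k_Fa\approx0.86$~\cite{He}, below our $k_Fa_P=0.939$, though the pairing
threshold would need a matching correction. For a heavy majority, the
complete second-order energy favors phase separation more than mean
field does~\cite{Fratini}, which supports the reversal.

There is also a limit in which the reversal occurs at weak coupling. For
$1/r\ll k_1/k_2\ll1$, the interval~(\ref{window}) becomes
\begin{equation}
\pi\sqrt{k_2/rk_1}\lesssim k_2a\lesssim\pi/2 ,
\end{equation}
and the ratio of its ends diverges. Near the lower end three parameters
are small. The gas parameter $k_2a$ controls multiple scattering. The
ratio $v_2/v_1$ controls vertex corrections for the light atoms, as in
the electron-phonon problem. The ratio $k_1/k_2$ controls exchange
between heavy atoms, whose spacing is much shorter than the range
$1/k_1$ of the induced force. By this power counting, which we do not
claim as a proof, the omitted diagrams cannot close the interval.

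{\it Comparison with experiment --\/} The $^6$Li
experiments~\cite{Jo,Sanner,Amico} have $r=1$. Within the present theory,
Eq.~(\ref{ceiling}) shows that narrow or overlapping resonances would not
free a balanced $^6$Li gas from pairing at the Stoner threshold.

The mixtures $^{161}$Dy--$^{40}$K, $^{40}$K--$^6$Li and
$^{53}$Cr--$^6$Li~\cite{Zaccanti} have $r\approx4$, $6.6$ and $8.8$. For
$k_1=k_2/4$, Eq.~(\ref{Yq}) gives $Y=2.295$, $2.429$ and $2.533$. At a
broad resonance, the interval with a Stoner instability and no pairing
therefore extends at least from $k_2a=1.37$, $1.30$ and $1.25$,
respectively, up to $k_2a=1.41$.

A finite resonance width is easily included. It lowers $Y$ by
$\pi R\langle k^2\rangle=\pi R(A^2+B^2)$ and raises the
bound~(\ref{aPq}) by $\pi R/25$. For Cr--Li the interval stays open at
least up to $k_2R=0.98$. Three-body recombination remains possible and is
not treated here. Its low-energy heavy-heavy-light rate is strongly
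suppressed near the Cr--Li mass ratio~\cite{Petrov,Zaccanti}, and a heavy
majority also makes light-light-heavy collisions rare. A chromium-rich
Cr--Li mixture is thus the natural system in which to look for domain
growth without the pairing instability.

\end{document}
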